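\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\pf}[1][Proof]{\bigskip\noindent\textit{#1.} }

\begin{document}

\begin{center}
\textbf{Beurling variation and the domains of attraction\\ of high risk scenarios}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract.} Balkema and Embrechts introduced a family of limit laws for a random vector conditioned on a remote half-space of arbitrary direction, and gave sufficient conditions for attraction to them. Here the domains of attraction are determined, in every dimension. Attraction to the central, Gauss-exponential, law holds iff the excess has coefficient of variation tending to 1 and the regression residuals have skewness tending to 0. It also holds iff the distribution is tail-equivalent to a smooth one satisfying an affinely invariant von Mises condition. Corresponding criteria are found for the other laws of the family. The method is that of Beurling regular variation, with a matrix as the local scale.

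\bigskip

\begin{center}
\textsc{CONTENTS}
\end{center}

{\small 1. Introduction}

{\small 2. From Popa to Pareto}

{\small 3. Uniformity and global bounds}

{\small 4. Tail equivalence}

{\small 5. Three moments}

{\small 6. Skewness}

{\small 7. Von Mises functions}

{\small 8. Representation}

{\small 9. Complements}

{\small References}

\section{Introduction}

This paper takes the method of Bingham and Ostaszewski [BinO] from the line to $\R^d$, and applies it to the domain-of-attraction problem in the geometric extreme-value theory of Balkema and Embrechts [BalE]. For regular variation in general see [BinGT].

The starting point of [BinO] is a local scale $\varphi>0$ which is \textit{self-equivarying}:
\begin{equation}
\varphi(x+t\varphi(x))/\varphi(x)\to1+\tau t\quad\text{locally uniformly in }t. \tag{$SE$}
\end{equation}
In the limit the shifts $x\mapsto x+t\varphi(x)$ then compose by a group law, that of the \textit{Popa group}
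\[
s\circ_\tau t:=s+t+\tau st,
\]
which is the image of $(\R,+)$ under
\[
T_\tau(s):=(e^{\tau s}-1)/\tau,\qquad T_0(s):=s.
\]
So the shifts at which convergence is uniform form a subgroup, and local information spreads [BinO, \S\S5,6]. Iterating one shift gives global bounds [BinO, \S10], and moving averages lead to representations [BinO, \S8]. In extreme-value theory $\varphi$ is the scale of the excess over a high threshold ([BaldH2], [Pic]). The central case $\tau=0$ is settled on the line by the following classical result, quoted only for comparison.

\head{Theorem BdH} ([dH], [BaldH1,2]). \textit{For a real random variable with no atom at its upper end-point, the following are equivalent as the threshold $x$ rises to that end-point:}

\noindent(i) \textit{the excess over $x$, suitably scaled, has an exponential limit law;}

\noindent(ii) \textit{$\E Y_x^2\to2$, where $Y_x$ is the excess divided by its mean;}

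\noindent(iii) \textit{the tail is asymptotic to $e^{-\psi}$, where $\varphi:=1/\psi'>0$ and $\varphi'\to0$.}

\bigskip

Now let $Z$ have law $\pi$ on $\R^d$, with $d=h+1\ge2$. Half-spaces are closed. Throughout, $\pi$ is \textit{regular}: the convex hull of its support has non-empty interior $O$, and no supporting hyperplane of $O$ carries mass. This corresponds to the absence of an atom above. The \textit{high risk scenario} $Z^H$ is $Z$ conditioned to lie in the half-space $H$. We write $H\to\partial O$, and call $H$ \textit{remote}, when $0<\pi(H)\to0$; the direction of $H$ is unrestricted. For points of $O$, $z\to\partial O$ means that $z$ leaves every compact subset of $O$.

Write $w=(u,v)\in\R^h\times\R$ and $H_+:=\{v\ge0\}$. For $\tau\ge-2/h$ put
\[
\kappa:=\tau+\tau_+,\qquad Q(w):=v+\tfrac12|u|^2+\tfrac12\tau_+v^2,\qquad O_\tau:=\{1+\kappa Q>0\}.
\]
Let $\rho_\tau$ be the measure on $O_\tau$ with density
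\[
\begin{array}{lll}
c_\tau(1+2\tau Q)^{-(d+1/\tau)/2}&(\tau>0)&\text{(Pareto)},\\[2pt]
c_0\,e^{-Q}&(\tau=0)&\text{(Gauss-exponential)},\\[2pt]
c_\tau(1+\tau Q)^{-1/\tau-1-h/2}&(-2/h<\tau<0)&\text{(parabolic power)}.
\end{array}
\]
For $\tau=-2/h$ let $\rho_\tau$ be $c_\tau\dd u$, lifted to the paraboloid $\partial O_\tau$. The constants make the restriction $\mu_\tau:=\rho_\tau|H_+$ a probability. These are the multivariate generalized Pareto laws of [BalE, \S13]. The \textit{domain of attraction} $\D(\tau)$ consists of those $\pi$ for which there are affine bijections $\alpha_H$ with
\begin{equation}
\alpha_HH_+=H,\qquad\alpha_H^{-1}(Z^H)\Rightarrow\mu_\tau\qquad(H\to\partial O).\tag{$DA$}
\end{equation}

The problem is to describe $\D(\tau)$, and above all $\D(0)$. Large classes in $\D(0)$ are constructed in [BalE, \S\S9--11], from rotund sets, unimodal densities and flat perturbations; see [BalE, \S12] for $\tau\ne0$. For further sufficient conditions and related asymptotics see [Bal], [Bar], [Fre]. The case $\tau>0$ is close to operator regular variation [MeeS], and is the best understood. To our knowledge no necessary and sufficient condition has been available for $\tau\le0$. We obtain analogues of both (ii) and (iii) above.

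\head{Definitions.} 1. Let $Z^H$ be non-degenerate, with finite variance. Write $Y_H$ for its distance from $\partial H$, divided by the mean of that distance. Write $X_H\in\R^h$ for an affine function of $Z^H$ with mean 0 and identity covariance, uncorrelated with $Y_H$. This vector of standardized \textit{residuals} is unique up to an orthogonal map.

2. Regular laws $\pi,\pi'$ with the same $O$ are \textit{tail-equivalent} if $\pi'(H)\sim\pi(H)$ as $H\to\partial O$. They are \textit{wedge-equivalent} if, more strongly, $\pi'(H\cap H')=\pi(H\cap H')+o(\pi(H))$ uniformly over half-spaces $H'$.

3. A \textit{von Mises function} of index $\tau$ on an open convex set $O$ is a continuous $\psi:O\to\R$ such that, outside a compact set, $\psi$ is $C^3$ and
\[
g:=\psi''+(1+\tau)\,\psi'\otimes\psi'
\]
is positive definite, and such that, in the tensor norms defined by $g$,
\begin{equation}
\psi\to\infty,\qquad\|\psi'\|_g\to1,\qquad\|e^{-\kappa\psi}(T_\kappa(\psi))'''\|_g\to0\qquad(z\to\partial O).\tag{$vM$}
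\end{equation}
A \textit{von Mises law} is a probability on $O$ with density $e^{-\psi}\sqrt{\det g}$ outside a compact subset of $O$. For $\tau=0$ the last condition is $\|\psi'''\|_g\to0$. On the line the middle one is von Mises' condition $(1/\psi')'\to\tau$.

\head{Theorem 1 (Gauss-exponential domain).} \textit{The following are equivalent:}

\noindent(i) $\pi\in\D(0)$;

\noindent(ii) \textit{$\E|Z|^3<\infty$, $Z^H$ is eventually non-degenerate, and}
\[
\E Y_H^2\to2,\qquad\max_{|e|=1}\big|\E\langle e,X_H\rangle^3\big|\to0\qquad(H\to\partial O);
\]
(iii) \textit{$\pi$ is tail-equivalent to a von Mises law of index $0$.}

\noindent\textit{In that case $(X_H,Y_H)\Rightarrow\mu_0$, with convergence of all moments.}

\bigskip

Call $\tau$ \textit{exceptional} if $\tau\in\{1,\frac12,\frac13,\dots\}$.

\head{Theorem 2 (Three-Moment Theorem).} \textit{For non-exceptional $\tau\in[-2/h,1/3)$, $\pi\in\D(\tau)$ iff $\E|Z|^3<\infty$ and there are affine bijections $\alpha_H$ with $\alpha_HH_+=H$ for which the moments of order at most three of $\alpha_H^{-1}(Z^H)$ tend to those of $\mu_\tau$. The same $\alpha_H$ then serve in $(DA)$.}

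\head{Theorem 3 (Representation Theorem).} \textit{For $\tau>-2/h$, $\pi\in\D(\tau)$ iff $\pi$ is wedge-equivalent to a von Mises law of index $\tau$. For non-exceptional $\tau$, tail equivalence may replace wedge equivalence.}

\bigskip

Every $\tau\ge-2/h$ falls under at least one of Theorems 2 and 3. The exceptional values cannot be admitted, and the skewness condition cannot be dropped (\S9).

\section{From Popa to Pareto}

On $O_\tau$ put $\psi_\tau:=T_\kappa^{-1}(Q)$. The role of the Popa group is played by a group $G$ of affine symmetries of $\rho_\tau$ (cf. [BalE, \S13]). For $\tau\le0$ it is generated by the maps
\[
(u,v)\mapsto(u+y,\ v-\langle y,u\rangle-\tfrac12|y|^2),\qquad(u,v)\mapsto(e^{\tau s/2}u,\ T_\tau(s)\circ_\tau v),
\]
for $y\in\R^h$, $s\in\R$. For $\tau>0$, $1+\kappa Q$ is the squared length of $(\sqrt\tau u,1+\tau v)$, and $G$ is generated by the rotations and dilations of these coordinates; it fixes $o:=(0,-1/\tau)$. In each case $G$ is connected and transitive on $O_\tau$. One checks on generators that for $\gamma\in G$
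\begin{equation}
\begin{gathered}
Q(\gamma w)=Q(\gamma0)\circ_\kappa Q(w),\qquad\psi_\tau(\gamma w)=\psi_\tau(\gamma0)+\psi_\tau(w),\\
\rho_\tau(\gamma A)=e^{-\psi_\tau(\gamma0)}\rho_\tau(A).
\end{gathered}\tag{hom}
\end{equation}
Also $\rho_\tau$ is invariant under orthogonal maps of $u$, and charges no hyperplane.

The orbit $\Omega:=GH_+$ is open in the space of half-spaces. It consists of the outer tangent half-spaces of the ellipsoids or paraboloids $\{\psi_\tau=s\}$, and these have mass $e^{-s}$. Any other half-space meeting $O_\tau$ has infinite mass. So
\begin{equation}
\min\{\rho_\tau(J):J\text{ a half-space},\ w\in J\}=e^{-\psi_\tau(w)}\qquad(w\in O_\tau).\tag{dep}
\end{equation}

Let $\mathcal L$ be the vector space of affine functions on $\R^d$. If $\ell$ is interior to the convex hull of $\ell^1,\dots,\ell^m\in\mathcal L$, there is $C$ such that for all $\ell'$ near $\ell$
\begin{equation}
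1+|w|\le C\max\nolimits_i\ell^i(w)\qquad\text{whenever }\ell'(w)\ge0.\tag{dom}
\end{equation}
Indeed, $\ell'+k$ lies in the hull for all small $k\in\mathcal L$, so $k(w)\le\max_i\ell^i(w)$ for all such $k$. If $\{\ell\ge0\}\in\Omega$, we always choose the $\ell^i$ with $\{\ell^i\ge0\}\in\Omega$.

Write $\gamma\sigma$ for the image of a measure $\sigma$ under $\gamma$. Write $\sigma_n\leadsto\rho_\tau$ if $\sigma_n|J\Rightarrow\rho_\tau|J$ (weakly, as finite measures) for every $J\in\Omega$.

\head{Lemma 1 (Uniformity).} \textit{If $\sigma_n\leadsto\rho_\tau$ and $J_n\to J\in\Omega$, then $\sigma_n|J_n\Rightarrow\rho_\tau|J$. So $\gamma_n\sigma_n\leadsto\rho_\tau$ for affine bijections $\gamma_n\to\gamma$ with $\gamma\rho_\tau=\rho_\tau$.}

\pf By (dom), $J$ and eventually all $J_n$ lie in a fixed finite union of members of $\Omega$. There $\sigma_n$ converges weakly, and $\rho_\tau(\partial J)=0$. $\square$

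\head{Lemma 2 (Rigidity).} \textit{Let $B$ be an open ball, centred in $O_\tau$ if $\tau\ge0$ and on $\partial O_\tau$ if $\tau<0$. If $c>0$, $\gamma$ is an affine bijection and $c\gamma\rho_\tau=\rho_\tau$ on $B$, then $c\gamma\rho_\tau=\rho_\tau$.}

\pf For $\tau\ge0$, a fixed power (or the logarithm) of each density is a polynomial. For $\tau<0$ the supports agree in $B$. So the quadratic $(1+\tau Q)\circ\gamma^{-1}$ vanishes on an open piece of $\partial O_\tau$, and is a multiple of $1+\tau Q$; the multiple is positive, as both are concave. Hence $\gamma\rho_\tau$ is a multiple of $\rho_\tau$. $\square$

\head{Lemma 3 (Remote half-spaces).} \textit{A half-space has positive $\pi$-mass iff it meets $O$. For such half-spaces $H_n$ the following are equivalent:} (a) $\pi(H_n)\to0$; (b) $\pi(\inte H_n)\to0$; (c) \textit{$H_n$ eventually misses each compact subset of $O$.}

\pf The first assertion follows from regularity. By Fatou's lemma $\pi(H)$ is upper, and $\pi(\inte H)$ lower, semicontinuous in $H$. Plainly (a) implies (b). If (c) fails, then along a subsequence $H_n$ contains half-spaces converging to one through a point of $O$, so (b) fails. If (c) holds, then along subsequences $H_n$ either recedes to infinity or converges to a half-space missing $O$. This gives (a). $\square$

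\section{Uniformity and global bounds}

In this section $\pi\in\D(\tau)$. Call a sequence of affine bijections $\alpha_n$ \textit{normalizing} if $H_n:=\alpha_nH_+\to\partial O$ and
\[
\rho_n:=\alpha_n^{-1}\pi/\pi(H_n)
\]
satisfies $\rho_n|H_+\Rightarrow\mu_\tau$. The extension of such convergence beyond $H_+$ goes back to [BalE]. We prove the form needed here by the subgroup argument of [BinO, \S\S5,6].

\head{Proposition 1 (Extension).} \textit{For every normalizing sequence, $\rho_n\leadsto\rho_\tau$.}

\pf Let $\mathbb A$ be the set of $\gamma\in G$ such that $\rho_n|\gamma H_+\Rightarrow\rho_\tau|\gamma H_+$ for every normalizing sequence. If $\gamma\in\mathbb A$, then $(\alpha_n\gamma)$ is again normalizing, by (hom). So $\mathbb A$ is a semigroup. As $G$ is connected, it suffices to show that $\mathbb A$ contains a neighbourhood of the identity.

Fix $B$ as in Lemma 2, with closure in $\inte H_+$. Let $\ell\in\mathcal L$ be so near $v$ that each
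\[
J_s:=\{(1-s)v+s\ell\ge0\}\qquad(0\le s\le1)
\]
contains $B$ and has $\rho_\tau(J_s)<2$. We show that $\rho_n|J_1\Rightarrow\rho_\tau|J_1$, and may pass freely to subsequences.

The function $f_n(s):=\rho_n(J_s\setminus H_+)$ is non-decreasing and right-continuous, with $f_n(0)=0$. Let $s_n$ be the least $s$ with $f_n(s)\ge2$, or $1$ if there is none. A point of $\inte J_{s_n}\setminus H_+$ lies in $J_s$ for some $s<s_n$, so $\rho_n(\inte J_{s_n})\le3$. By Lemma 3, $H_n':=\alpha_nJ_{s_n}\to\partial O$. By $(DA)$ its boundary carries a vanishing fraction of its mass. So $c_n:=\rho_n(J_{s_n})$ is bounded; it is also bounded away from 0, as $B\subseteq J_{s_n}$. With $\gamma_n:=\alpha_n^{-1}\alpha_{H_n'}$,
\[
c_n^{-1}\gamma_n^{-1}(\rho_n|J_{s_n})\Rightarrow\mu_\tau.
\]
Take small balls in $B$ about $d+1$ affinely independent points of the support of $\mu_\tau$. By tightness, $\gamma_n^{-1}$ maps some point of each ball into a fixed bounded set. So the maps $\gamma_n^{-1}$ are bounded. They have no singular limit point, since $\mu_\tau$ charges no hyperplane.

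We may thus assume $\gamma_n\to\gamma$, $c_n\to c$, $s_n\to s$. Then $\rho_n|J_{s_n}\Rightarrow(c\gamma\rho_\tau)|J_s$. This limit agrees with $\rho_\tau$ on $B$, so by Lemma 2 it is $\rho_\tau|J_s$, of mass less than 2. Hence eventually $f_n(s_n)<2$, and so $s_n=1$. $\square$

\bigskip

The next proof iterates one shift, as with the Beck sequences of [Blo] and [BinO, \S10].

\head{Proposition 2 (Moment bounds).} \textit{For a normalizing sequence and $k>0$ with $k\tau<1$, $\limsup_n\int_{H_+}|w|^k\dd\rho_n<\infty$. So in $(DA)$ all moments of order less than $1/\tau_+$ converge.}

\pf For remote $H$ put $H':=\alpha_H\{v\ge T_\tau(1)\}$, and let $\varphi(H)$ be the distance from $\partial H$ to $\partial H'$. Since $\mu_\tau\{v\ge T_\tau(s)\}=e^{-s}$ for $s\ge0$, we have $\pi(H')/\pi(H)\to e^{-1}$. So $\pi(H'')/\pi(H)\to e^{-2}$, whence $\alpha_H^{-1}H''=\{v\ge T_\tau(2)+o(1)\}$ and
\[
\varphi(H')/\varphi(H)\to(T_\tau(2)-T_\tau(1))/T_\tau(1)=e^\tau.
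\]
Choose $\Lambda>\max(1,e^\tau)$ and $r>e^{-1}$ with $r\Lambda^k<1$. For large $n$, each step along $H_n,H_n',H_n'',\dots$ multiplies the mass by at most $r$, and $\varphi$ by at most $\Lambda$. Also $\alpha_n^{-1}H_n'=\{v\ge T_\tau(1)+o(1)\}$. So for some $C$
\[
\rho_n\{v\ge C\Lambda^j\}\le r^j\qquad(j\ge1,\ n\text{ large}),
\]
and $\int v_+^k\dd\rho_n$ is eventually bounded. Apply this to the normalizing sequences $(\alpha_n\gamma)$, $\gamma\in G$: it bounds $\int\ell_+^k\dd\rho_n$ whenever $\{\ell\ge0\}\in\Omega$. Now use (dom). $\square$

\section{Tail equivalence}

By Proposition 1, $(DA)$ makes the function $H\mapsto\pi(H)$ Beurling regularly varying:
\begin{equation}
\pi(\alpha_HJ)/\pi(H)\to\rho_\tau(J)\qquad(H\to\partial O)\qquad\text{for all }J\in\Omega.\tag{$BRV$}
\end{equation}
The converse is of Cram\'er--Wold type. The uniqueness statement used for $\tau>0$ is due in essence to [BasDM] and [BomL].

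\head{Proposition 3.} \textit{For non-exceptional $\tau$, and affine bijections $\alpha_H$ with $\alpha_HH_+=H$, $(BRV)$ implies $(DA)$.}

\pf Take $H_n\to\partial O$, $\alpha_n:=\alpha_{H_n}$, and $\rho_n$ as in \S3. The interiors of the members of $\Omega$ cover $\R^d$ if $\tau\le0$, and $\R^d\setminus\{o\}$ if $\tau>0$. So along a subsequence $\rho_n$ converges vaguely there, to $\rho$ say. By (dom), the part of $J\in\Omega$ outside a large ball is covered by half-spaces $\{\ell^i\ge R\}$ with $R$ large. So $(BRV)$ makes the sequence $\rho_n|J$ tight. Hence $\rho(J)=\rho_\tau(J)$ when $\rho(\partial J)=0$, and then for all $J\in\Omega$, by parallel displacement. In particular $\rho(\partial H_+)=0$ and $\rho_n|H_+\Rightarrow\rho|H_+$. It remains to identify this limit.

Let $\tau\le0$. For $\ell$ near $v$ and $k=0,1,\dots$,
\[
\int\ell_+^{k+1}\dd\rho=\int\ell_+^{k+1}\dd\rho_\tau<\infty.
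\]
Differentiate $k$ times in $\ell$ at $\ell=v$, as (dom) permits. This shows that $v_+\rho$ and $v_+\rho_\tau$ have the same moments. The latter has an exponential moment, so the two are equal.

Let $\tau>0$, and move the origin to $o$. Put $\lambda:=1/\tau$, and let $k$ be the integer with $k<\lambda<k+1$. Covering by $2d$ half-spaces gives $\rho\{|w|>r\}\le Cr^{-\lambda}$ for all $r>0$. The function
\[
e_k(t):=e^{it}-\sum\nolimits_{j=0}^k(it)^j/j!
\]
is $O(\min(|t|^k,|t|^{k+1}))$. So $\int e_k(\langle\xi,w\rangle)\dd\rho(w)$ exists. It is determined by the masses of half-spaces missing the origin, so is the same for $\rho$ and $\rho_\tau$. For $F\in C_c^\infty(\R^d\setminus\{0\})$ all derivatives vanish at 0, so Fourier inversion gives
\[
F(w)=(2\pi)^{-d}\int\hat F(\xi)\,e_k(\langle\xi,w\rangle)\dd\xi.
\]
By Fubini's theorem, $\int F\dd\rho=\int F\dd\rho_\tau$. $\square$

\head{Corollary 1.} \textit{$\D(\tau)$ is closed under wedge equivalence, and for non-exceptional $\tau$ under tail equivalence.}

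\pf The first assertion is the classical Cram\'er--Wold device. For the second, $(BRV)$ involves only remote half-spaces, so passes to a tail-equivalent law. $\square$

\section{Three moments}

On the line, $\varphi'\to\tau$ integrates to give $(SE)$. Here the local scale is a matrix of weighted second moments, and its derivative consists of third moments. The argument has a geometric precedent in the Pick--Berwald theorem, that a vanishing cubic form characterizes quadrics (see [NomS]).

\pf[Proof of Theorem 2] Necessity follows from Proposition 2. Note that $\E|Z|^3<\infty$, since $2d$ half-spaces of small positive mass cover the complement of a bounded set. For sufficiency we verify $(BRV)$, and appeal to Proposition 3.

\textit{Step 1: a closed equation.} For a measure $\sigma$ and non-constant $\ell\in\mathcal L$, define forms on $\mathcal L$ by
\[
M_\sigma(\ell)[k_1,k_2]:=\int k_1k_2\,\ell_+\dd\sigma,\qquad N_\sigma(\ell)[k_1,k_2,k_3]:=\int_{\ell\ge0}k_1k_2k_3\dd\sigma.
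\]
Let $\ell_s$ be a smooth path. For the measures used below, Fubini's theorem shows that $M_\sigma(\ell_s)$ is absolutely continuous, with
\begin{equation}
\frac{\mathrm d}{\mathrm ds}M_\sigma(\ell_s)=N_\sigma(\ell_s)[\dot\ell_s,\cdot,\cdot]\qquad\text{a.e.}\label{ode}
\end{equation}
Let $m_1,m_3,m_*$ be the $\mu_\tau$-integrals of $v,v^3,u_1^2v$. Given $\ell$ and a positive definite form $M$ on $\mathcal L$, define $p,a>0$ by
\[
M[1,1]=pa\,m_1,\qquad M[\ell,\ell]=pa^3m_3.
\]
Choose $k_1,\dots,k_h\in\mathcal L$, $M$-orthogonal to $1$ and $\ell$, with $M[k_i,k_j]=pa\,m_*\delta_{ij}$. Let $\beta$ be the affine bijection with $\beta^{-1}=(k_1,\dots,k_h,\ell/a)$. It is unique up to an orthogonal map of $u$, and may locally be chosen smooth in $(\ell,M)$. So
\[
\mathcal N(\ell,M):=N_{p\beta\mu_\tau}(\ell)
\]
is well defined and smooth.

When $M=M_\sigma(\ell)$, put $\hat\sigma:=p^{-1}(\beta^{-1}\sigma)|H_+$. Then
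\begin{equation}
N_\sigma(\ell)-\mathcal N(\ell,M_\sigma(\ell))=N_{p\beta(\hat\sigma-\mu_\tau)}(\ell).\label{err}
\end{equation}
Up to orthogonal maps of $u$, $\hat\sigma$ is unchanged if $\sigma$ or $\ell$ is multiplied by a positive constant, or if both are transported by an affine bijection. This has two consequences. First, for $(\rho_\tau,v)$ we may take $p=1$ and $\beta$ the identity; so by (hom), (\ref{err}) vanishes for $\sigma=\rho_\tau$ whenever $\{\ell\ge0\}\in\Omega$. Secondly, write $\hat\pi_H$ for $\hat\sigma$ when $\sigma=\pi$ and $H=\{\ell\ge0\}$. It may be computed from the law of $\alpha_H^{-1}(Z^H)$ and $v$. There, by hypothesis, $p\to1$ and $\beta$ may be taken to tend to the identity. So the moments of $\hat\pi_H$ of orders $0$ to $3$ tend to those of $\mu_\tau$ as $H\to\partial O$.

\textit{Step 2: integration.} Take $H_n\to\partial O$, $\alpha_n:=\alpha_{H_n}$, $\rho_n$ as before, and $J\in\Omega$. Choose a smooth path $\ell_s$, $0\le s\le1$, with $\ell_0=v$, $\{\ell_s\ge0\}\in\Omega$ and $\{\ell_1\ge0\}=J$. Put
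\[
M_n(s):=M_{\rho_n}(\ell_s),\qquad M(s):=M_{\rho_\tau}(\ell_s),\qquad H_{n,s}:=\alpha_n\{\ell_s\ge0\}.
\]
Then $M_n(0)\to M(0)$. Fix $r>0$ so small that all forms within $r$ of some $M(s)$ are positive definite. Let $[0,s_n]\subseteq[0,1]$ be the largest interval on which $\|M_n-M\|\le r$. On it $\pi(H_{n,s})>0$, and the $p,\beta$ attached to $(\ell_s,M_n(s))$ are uniformly bounded, say $p\le C$.

We must check that these $H_{n,s}$ are remote. Choose $\varepsilon>0$ such that $\hat\pi_H$ has mass at most 2 when $0<\pi(H)<\varepsilon$. For large $n$ and $s\le s_n$ the conditions
\[
\pi(H_{n,s})<\varepsilon,\qquad\pi(H_{n,s})\le2C\pi(H_n),\qquad\pi(\inte H_{n,s})\le2C\pi(H_n)
\]
are equivalent: each implies the next, and the last implies the first by Lemma 3. The first is an open condition on $s$ and the last a closed one. They hold at $s=0$, and so throughout $[0,s_n]$.

So (\ref{err}), for $(\rho_n,\ell_s)$, tends to 0 uniformly on $[0,s_n]$. By (\ref{ode}),
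\[
M_n'=\mathcal N(\ell_s,M_n)[\dot\ell_s,\cdot,\cdot]+o(1),\qquad M'=\mathcal N(\ell_s,M)[\dot\ell_s,\cdot,\cdot]
\]
there. By Gronwall's inequality $M_n-M\to0$ uniformly on $[0,s_n]$, so eventually $s_n=1$. Finally,
\[
\rho_n(J)=N_{\rho_n}(\ell_1)[1,1,1]\to\mathcal N(\ell_1,M(1))[1,1,1]=\rho_\tau(J).\qquad\square
\]

\section{Skewness}

Here we prove the equivalence of (i) and (ii) in Theorem 1, and its last assertion. Part (iii) is a case of Theorem 3. We begin with de Haan's argument [dH], made uniform in the direction.

\head{Lemma 4.} \textit{Suppose $\E Y_H^2\to2$ as $H\to\partial O$. Let $H_n=\{\ell_n\ge0\}\to\partial O$, with $\E\ell_n(Z^{H_n})=1$. Then}
\[
\pi\{\ell_n\ge x\}/\pi(H_n)\to e^{-x}\quad(x\in\R),\qquad\E Y_{H_n}^k\to k!\quad(k\ge1).
\]

\pf Suppressing $n$, let $F_0(x)$ be the ratio above, $F_{j+1}(x):=\int_x^\infty F_j$, and $\varphi:=F_2/F_1$. From $0$ to the upper end-point $x^*$, the hypothesis gives a.e.
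\[
|\varphi'|=|F_0F_2/F_1^2-1|\le\varepsilon_n,\qquad\text{where }0<\varepsilon_n\to0.
\]
Also $\varphi(0)=F_2(0)\to1$. Since $\varphi(x)\le x^*-x$, it follows that $x^*\to\infty$. Now
\[
F_2(x)=F_2(0)\exp\Big(-\int_0^x\mathrm dt/\varphi(t)\Big)\le2(1+\varepsilon_nx/2)^{-1/\varepsilon_n}.
\]
The equality shows that $F_2$, and so also $F_1$ and $F_0$, tend to $e^{-x}$ for $x\ge0$. The inequality bounds every moment, so the moments converge.

For negative $x$, fix $t>0$ and take $H_n'\supseteq H_n$ with $\pi(\inte H_n')\le e^t\pi(H_n)\le\pi(H_n')$. It is remote, by Lemma 3. By the part just proved, applied to $H_n'=\{\ell_n'\ge0\}$, we have $\pi(H_n')\sim e^t\pi(H_n)$ and $\ell_n=(1+o(1))(\ell_n'-t+o(1))$. This gives the assertion for $x>-t$. $\square$

\pf[Proof of Theorem 1, (i)$\Leftrightarrow$(ii)] If $\pi\in\D(0)$, all moments converge in $(DA)$, by Proposition 2. So, up to orthogonal maps of $u$, $(X_H,Y_H)$ is the image of $\alpha_H^{-1}(Z^H)$ under affine maps tending to the identity. This gives (ii), and the last assertion.

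Assume (ii). By Lemma 4, Theorem 2 and polarization, it suffices to show for each unit vector $e$ that
\begin{equation}
\E\langle e,X_H\rangle Y_H^2\to0,\qquad\E\langle e,X_H\rangle^2Y_H\to1.\label{mix}
\end{equation}
Take $H_n\to\partial O$; we may pass to subsequences. Regard $(\langle e,X_{H_n}\rangle,Y_{H_n})$ as an affine map onto the $(u,v)$-plane, and let $\rho_n$ now be the image of $\pi/\pi(H_n)$ under it. Thus $\mu_n:=\rho_n|H_+$ is a probability, under which $u$ and $uv$ have mean 0, $u^2$ and $v$ have mean 1, and $v$ is asymptotically exponential. Put
\[
\ell_s:=v+su,\qquad J_s:=\{\ell_s\ge0\}.
\]

\textit{Step 1: a small tilt admits little new mass.} Fix an absolute constant $C$ such that $\|k\|_4\le C\|k\|_2$ for all $k$ in the span of $1$ and $Y_H$, once $H$ is sufficiently remote (Lemma 4). Fix $\varepsilon\in(0,1)$ with $C^2\varepsilon^{1/4}<1/4$. Let $s_n$ be the least $s>0$ with $\max_\pm\rho_n(J_{\pm s}\setminus H_+)\ge\varepsilon$, or $\infty$ if there is none. We claim that $\liminf s_n>0$.

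Suppose that $s_n\to0$, the maximum being attained at the sign $+$, say. As $s_nu\to0$ in $L^2(\mu_n)$, we have $\rho_n(H_+\setminus J_{\pm s_n})\to0$. Also $\rho_n(\inte J_{\pm s_n}\setminus H_+)\le\varepsilon$. So both half-planes correspond to remote half-spaces, and by Lemma 4 their boundaries have vanishing mass. In particular $B_n:=J_{s_n}\setminus H_+$ has $\rho_n(B_n)\to\varepsilon$.

Under $\mu_n$, $\ell_{\pm s_n}$ is asymptotically standard exponential. On $J_{\pm s_n}$, which has bounded mass, it is so after division by its conditional mean. These means are therefore bounded away from $0$ and $\infty$, and by Lemma 4 the integrals $\int(\ell_{\pm s_n})_+^4\dd\rho_n$ are bounded. On $H_+$ we have $|s_nu|\le(\ell_{s_n})_++(\ell_{-s_n})_+$. So $s_nu\to0$ in $L^3(\mu_n)$, by interpolation. On $B_n$, however, $s_nu>\ell_{s_n}\ge0$, so $\int_{B_n}(s_nu)^2\dd\rho_n$ is bounded away from 0.

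Now work under $\rho_n$ conditioned on $J_{s_n}$, and put $W:=u/\|u\|_2$. Then $W\ge0$ on $B_n$, which eventually has probability at most $\varepsilon$, and $W\mathbf 1_{B_n^c}\to0$ in $L^3$. Let $P$ be the orthogonal projection onto the span of $1$ and $\ell_{s_n}$. For $k$ in this span, $\|k\mathbf 1_{B_n}\|_2\le C\varepsilon^{1/4}\|k\|_2$. So $\|PW\|_2\le C\varepsilon^{1/4}+o(1)$, and for large $n$ the residual $R:=W-PW$ satisfies
\[
\|R-W\mathbf 1_{B_n}\|_3\le\tfrac14.
\]
As $\|W\mathbf 1_{B_n}\|_3\ge\|W\mathbf 1_{B_n}\|_2\to1$, this gives $\|R_+\|_3\ge\frac34-o(1)$ and $\|R_-\|_3\le\frac14$. So eventually $\E R^3>\frac13$, while $\E R^2\le1$. But $R/\|R\|_2$ is of the form $\langle e',X_H\rangle$, with $|e'|=1$ and $H$ remote. This contradicts (ii).

\textit{Step 2: the mean excess is affine in the tilt.} Fix $s_0\in(0,\frac1{10}]$ with $s_0<\liminf s_n$. For $|s|\le s_0$ and large $n$ we have $\rho_n(J_s)\le2$, and by Chebyshev's inequality $\mu_n\{\frac12\le\ell_s\le\frac52\}\ge\frac1{10}$. So by Lemma 4 the conditional mean $a_n(s)$ of $\ell_s$ on $J_s$ is bounded away from $0$ and $\infty$, uniformly in $s$. Then $q_n(s):=a_n(s)\log\rho_n(J_s)$ is bounded, and for each $x\in\R$
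\[
\rho_n\{\ell_s\ge x\}=e^{(q_n(s)-x)/a_n(s)}+o(1),
\]
with the corresponding approximation to all moments of $(\ell_s-x)_+$. Consider the expected shortfall, in the variational form of [RocU]:
\[
S_n(s,t):=\inf_x\Big\{x+e^t\int(\ell_s-x)_+\dd\rho_n\Big\}.
\]
The expression in braces is jointly convex in $(s,x)$. So $S_n$ is convex in $s$, and convexity in $x$ lets us minimize its approximation instead:
\[
S_n(s,t)=q_n(s)+(t+1)a_n(s)+o(1)\qquad(t\in\R).
\]
Along a subsequence the bounded convex functions $S_n(\cdot,-1)$ and $S_n(\cdot,0)$ converge on $|s|<s_0$. So $q_n\to q$ and $a_n\to a$ there, and $q+(t+1)a$ is convex for \textit{every} real $t$. Letting $t\to\pm\infty$ shows that $a$ is affine.

\textit{Step 3: the mixed moments.} Pass to a vague limit $\rho$ of $\rho_n$ on the plane. By (dom), every moment of $\rho_n$ on $\{\ell_s\ge x\}$ is eventually bounded, for $|s|<s_0$. So $\rho\{\ell_s\ge x\}=e^{(q(s)-x)/a(s)}$, and these moments converge to those of $\rho$. With $m(s):=\rho(J_s)$,
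\[
\Phi_k(s):=\frac1{k!}\int(\ell_s)_+^k\dd\rho=a(s)^km(s),\qquad a(0)=m(0)=1.
\]
By (dom), and since $\rho(\partial J_s)=0$, we may differentiate $\Phi_k$ under the integral $k$ times. Now $\Phi_1'(0)=\int_{H_+}u\dd\rho=0$ and $\Phi_2'(0)=\int_{H_+}uv\dd\rho=0$. So $a'(0)=m'(0)=0$. Being affine, $a\equiv1$, and all the $\Phi_k$ coincide. Hence
\[
\int_{H_+}uv^2\dd\rho=2\Phi_3'(0)=0,\qquad\int_{H_+}u^2v\dd\rho=\Phi_3''(0)=\Phi_2''(0)=\int_{H_+}u^2\dd\rho=1.
\]
This is (\ref{mix}). $\square$

\section{Von Mises functions}

In this section and the next, $\tau>-2/h$. The model is $\psi_\tau$. For it $T_\kappa(\psi_\tau)=Q$ has zero third derivative, and at the origin $\psi_\tau'=\mathrm dv$ and the form $g_\tau$ is Euclidean. By (hom), $\rho_\tau$ has density $c_\tau e^{-\psi_\tau}\sqrt{\det g_\tau}$.

Let $\psi$ be a von Mises function. Fix $t_0$ so large that on $\{\psi\ge t_0\}$ it is $C^3$, with $g>0$ and $\psi'\ne0$. Let $\nu$ be the measure on that set with density $c_\tau e^{-\psi}\sqrt{\det g}$; the constant is harmless, as it can be absorbed into $\psi$. For $\psi(z)>t_0$ choose an affine $\omega_z$ with $\omega_z0=z$, pulling $g(z)$ back to the Euclidean form and $\psi'(z)$ to a positive multiple of $\mathrm dv$. Then $H_z:=\omega_zH_+$ is the outer tangent half-space at $z$ to the level surface of $\psi$.

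\head{Proposition 4.} \textit{The measure $\nu$ is finite, and}
\[
e^{\psi(z)}(\omega_z^{-1}\nu)|H_+\Rightarrow\mu_\tau\qquad(z\to\partial O).
\]
\textit{Every von Mises law of index $\tau$ lies in $\D(\tau)$.}

\pf \textit{Step 1: local convergence.} Put $\psi_z:=\psi\circ\omega_z-\psi(z)$ and $Q_z:=T_\kappa(\psi_z)$. With $c:=\|\psi'(z)\|_g\to1$,
\[
Q_z(0)=0,\qquad Q_z'(0)=c\dd v,\qquad Q_z''(0)=I-(1-\tau_+)c^2\dd v\otimes\mathrm dv.
\]
So the 2-jet of $Q_z-Q$ at 0 tends to zero. Follow a path from 0 in $O_\tau$ for as long as the 2-jet of $\psi_z$ stays within distance 1 of that of $\psi_\tau$. On this stretch $\psi_z$ is bounded. So the image of the path cannot leave $O$, and it tends to $\partial O$ with $z$. The pulled-back $g$ is bounded too, so $(vM)$ gives $Q_z'''=o(1)$ there. On integrating, the 2-jet of $Q_z-Q$, and hence that of $\psi_z-\psi_\tau$, is $o(1)$. So eventually the stretch is the whole path.

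The points of a compact subset of $O_\tau$ can be reached by paths of bounded length within a larger compact subset. Hence $\psi_z\to\psi_\tau$ in $C^2$, locally on $O_\tau$. So the density of $e^{\psi(z)}\omega_z^{-1}\nu$ tends to that of $\rho_\tau$, locally uniformly on $O_\tau$.

\textit{Step 2: convexity.} Along a segment in $O$, $\psi$ has no interior maximum above $t_0$, since at a critical point its second derivative is given by $g>0$. So the sets $\{\psi\le t\}$, $t\ge t_0$, are convex, and $\psi\ge\psi(z)$ on $H_z\cap O$. For fixed $R>0$, the convex set $H_+\cap\{\psi_z\le R\}$ contains 0 and eventually misses $H_+\cap\{\psi_\tau=R+1\}$. So it lies in $H_+\cap\{\psi_\tau\le R+1\}$, a compact subset of $O_\tau$.

\textit{Step 3: tightness.} For $R\ge3$, cover the compact set $H_+\cap\{\psi_\tau=R\}$ by the open outer tangent half-spaces at points $w_1,\dots,w_{k(R)}$ of $\{\psi_\tau=R-1\}$. For $\tau>0$, $k(R)$ may be taken bounded, by similarity. For $\tau\le0$, the task is to cover the ball $|u|^2\le2T_\tau(R)$ by balls $|u-y|^2<2(T_\tau(R)-T_\tau(R-1))$. This needs $O((Re^{|\tau|R})^{h/2})$ balls. As $\tau>-2/h$, in all cases
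\[
\varepsilon_R:=k(R)e^{2-R}\to0\qquad(R\to\infty).
\]
Put $z_i:=\omega_zw_i$. By Steps 1 and 2, once $\psi(z)$ is large we have $\psi(z_i)\ge\psi(z)+R-2$, and the $H_{z_i}$ cover $H_z\cap\{\psi=\psi(z)+R\}$. They miss $z$, so by following segments from $z$ we see that they cover $H_z\cap\{\psi\ge\psi(z)+R\}$. With $m(z):=e^{\psi(z)}\nu(H_z)$, this gives
\begin{equation}
e^{\psi(z)}\nu(H_z\cap\{\psi\ge\psi(z)+R\})\le\varepsilon_R\max\nolimits_im(z_i).\label{tight}
\end{equation}
First fix $R$ with $\varepsilon_R\le\frac12$. By Steps 1 and 2, for some $t_1>t_0$,
\[
m(z)\le2+\tfrac12\max\nolimits_im(z_i)\qquad(\psi(z)\ge t_1).
\]
The same inequality holds with $\nu$ restricted to $\{\psi\le t\}$. In that case $m$ is bounded on $\{\psi\ge t_1\}$, and so is at most 4 there. Letting $t\to\infty$ gives $m\le4$ for $\nu$ itself. Now (\ref{tight}) with $R\to\infty$, together with Steps 1 and 2, gives the weak convergence.

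Finitely many $H_z$ with $\psi(z)=t_1$ cover $\{\psi=t_1+1\}$, and so cover $\{\psi\ge t_1+1\}$. So $\nu$ is finite. A von Mises law is regular, with convex support the closure of $O$. By Lemma 3 a remote $H$ is $H_z$, where $z$ minimizes $\psi$ on $H\cap O$, and $z\to\partial O$. So $(DA)$ holds with $\alpha_H=\omega_z$. $\square$

\section{Representation}

Now let $\pi\in\D(\tau)$. We obtain a von Mises function as a Beurling moving average of the logarithm of Tukey's \textit{depth} [Tuk]:
\[
\delta(z):=\inf\{\pi(H):z\in H\},\qquad\psi_*:=-\log\delta.
\]
As a half-space can be slightly enlarged with little gain in mass, $\delta$ is upper semicontinuous. It vanishes off $O$ and tends to 0 at infinity. By Lemma 3 it is bounded away from 0 on compact subsets of $O$. So, in $O$, $\psi_*(z)\to\infty$ iff $z\to\partial O$.

\head{Lemma 5 (Windows).} \textit{There are affine bijections $\beta_zw=z+A_zw$, Borel in $z\in O$, such that as $z\to\partial O$}
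\begin{gather}
\sigma_z:=\beta_z^{-1}\pi/\delta(z)\leadsto\rho_\tau,\label{win}\\
\psi_*(z+A_zw)-\psi_*(z)\to\psi_\tau(w)\quad\text{locally uniformly on }O_\tau.\label{brv}
\end{gather}

\pf First, (\ref{win}) implies (\ref{brv}). Let $z_n\to\partial O$ and $w_n\to w\in O_\tau$. Then $\delta(\beta_{z_n}w_n)/\delta(z_n)$ is the infimum of $\sigma_{z_n}(J)$ over $J\ni w_n$. Testing with fixed $J\in\Omega$ having $w$ in its interior shows that the limsup is at most $e^{-\psi_\tau(w)}$. Conversely, if $w_n\in\partial J_n$ and $J_n\to J$, then vague convergence on $O_\tau$ and (dep) give
\[
\liminf\sigma_{z_n}(J_n)\ge\rho_\tau(\inte J)\ge e^{-\psi_\tau(w)}.
\]

For $z\in O$ choose $H=H(z)$ with $z\in\partial H$ and $\pi(H)\le\delta(z)(1+\delta(z))$. We claim that $\alpha_H^{-1}z\to0$. Otherwise, along some sequence, $\alpha_H^{-1}z=(u_n,0)$ with $|u_n|\ge\varepsilon$ and $u_n/|u_n|\to e$, for some small $\varepsilon>0$. These points eventually lie in
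\[
J:=\{v+\varepsilon\langle e,u\rangle\ge\tfrac34\varepsilon^2\}\in\Omega.
\]
As $J$ misses $\{Q\le0\}$, $\rho_\tau(J)<1$. By Proposition 1, $\delta(z)\le(\rho_\tau(J)+o(1))\pi(H)$, a contradiction. So, by Proposition 1 and Lemma 1, (\ref{win}) holds with $A_z$ the linear part of $\alpha_{H(z)}$.

To make the choice Borel, cover $O$ by countably many of the open sets
\[
U_z:=\{x:|\beta_z^{-1}x|<\delta(z),\ |x-z|<\tfrac12\min(1,\operatorname{dist}(z,\R^d\setminus O))\}.
\]
Redefine $A_x$ to be $A_z$, for the first of these sets $U_z$ containing $x$. If $x\to\partial O$ then $z\to\partial O$, and $\delta(x)\sim\delta(z)$ by (\ref{brv}). So (\ref{win}) persists, by Lemma 1. $\square$

\bigskip

The next lemma is the matrix form of $(SE)$: in the limit, neighbouring windows differ by a map which acts on $Q$ as a Popa translation.

\head{Lemma 6 (Self-equivariation).} \textit{Let $z_n\to\partial O$, $w_n\to w\in O_\tau$ and $x_n:=\beta_{z_n}w_n$. Then $\gamma_n:=\beta_{z_n}^{-1}\beta_{x_n}$ is relatively compact in the affine group. Each limit point $\gamma$ preserves $O_\tau$ and satisfies $\psi_\tau\circ\gamma=\psi_\tau(w)+\psi_\tau$.}

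\pf By (\ref{brv}), $x_n\to\partial O$. Suppose $y_n\to y$ and $\gamma_ny_n\to y'$, both in $O_\tau$. Using (\ref{brv}) at $z_n$ and at $x_n$ gives
\[
\psi_\tau(y')=\psi_\tau(w)+\psi_\tau(y).
\]
If the $\gamma_n$ were unbounded, then along a subsequence there would be $y_n\to0$ and $e\ne0$ with $\gamma_n(ty_n)\to w+te$ for all $t$. If they had a singular limit point, there would be $e\ne0$ with $\gamma_n(te)\to w$. Either way $\psi_\tau$ would be constant on a segment, which is false. For a limit point $\gamma$, the displayed identity says that $Q(\gamma y)=Q(w)\circ_\kappa Q(y)$ for $y$ near 0. Both sides are polynomials, so this holds for all $y$. $\square$

\pf[Proof of Theorem 3] Sufficiency follows from Proposition 4 and Corollary 1.

For necessity, fix $\theta\in C_c^\infty(O_\tau)$ with $\theta\ge0$ and $\theta(0)>0$. By (\ref{brv}) there is a compact $K\subset O$ such that $\psi_*(\beta_xw)-\psi_*(x)$ is bounded for $x\in O\setminus K$ and $w\in\operatorname{supp}\theta$. Put
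\begin{equation}
\psi(z):=\frac{\int_{O\setminus K}\theta(\beta_x^{-1}z)\,[\psi_*(x)+\psi_\tau(\beta_x^{-1}z)]\dd x}{\int_{O\setminus K}\theta(\beta_x^{-1}z)\dd x},\tag{$BMA$}
\end{equation}
the integrands being 0 where $\theta$ vanishes. We claim that $\psi$ is defined and smooth outside a compact subset of $O$, and that as $z\to\partial O$
\begin{equation}
\psi\circ\beta_z-\psi_*(z)\to\psi_\tau\quad\text{with all derivatives, locally on }O_\tau.\label{smooth}
\end{equation}

Let $z_n\to\partial O$ and let $L\subset O_\tau$ be a closed ball. Put $\gamma_{n,x}:=\beta_{z_n}^{-1}\beta_x$. The $x$ contributing to $(BMA)$ on $\beta_{z_n}L$ lie in the set $V_n$ of $x\in O\setminus K$ for which $\beta_x(\operatorname{supp}\theta)$ meets $\beta_{z_n}L$. Take any $x_n\in V_n$. By the choice of $K$, $x_n\to\partial O$. Apply Lemma 6 twice, comparing $z_n$ and $x_n$ with a common point of the two sets. It shows that the pairs $(\gamma_{n,x_n},\ \psi_*(x_n)-\psi_*(z_n))$ are relatively compact, and that each limit point $(\gamma,c)$ has $\gamma O_\tau=O_\tau$ and $\psi_\tau\circ\gamma=c+\psi_\tau$. So, uniformly in $x\in V_n$,
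\[
r_{n,x}:=\psi_*(x)-\psi_*(z_n)+\psi_\tau\circ\gamma_{n,x}^{-1}-\psi_\tau\to0
\]
on $L$ with all derivatives, while each derivative of $\theta\circ\gamma_{n,x}^{-1}$ stays bounded. Also the sets $\beta_{z_n}^{-1}V_n$ stay bounded. For $w\in L$, substituting $x=\beta_{z_n}y$ gives
\[
\psi(\beta_{z_n}w)-\psi_*(z_n)-\psi_\tau(w)=\frac{\int\theta(\gamma_{n,x}^{-1}w)\,r_{n,x}(w)\dd y}{\int\theta(\gamma_{n,x}^{-1}w)\dd y}.
\]
The numerator tends to 0 with all derivatives, and the denominator has bounded derivatives. The denominator is also bounded below: for $y$ in a fixed neighbourhood of $w$, Lemma 6 gives $\gamma_{n,x}^{-1}w=O(|w-y|)$, and $\theta(0)>0$. This proves the claim.

Redefine $\psi$ on a compact set so that it is continuous on $O$. The two norms in $(vM)$ are affinely invariant, and are continuous functions of the first three derivatives. For $\psi_\tau$ at 0 they equal 1 and 0. So by (\ref{smooth}), $\psi$ is a von Mises function, and $e^{-\psi}\sim\delta$.

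Let $\nu,\omega_z$ be as in \S7. Restrict $\nu$ to a set $\{\psi\ge t\}$ of mass less than 1, and put the remaining mass at a point of $O$. This gives a von Mises law $\pi'$. By (\ref{smooth}), the linear maps $\beta_z^{-1}\omega_z$ approach the group of orthogonal maps of $u$. So by (\ref{win}) and Lemma 1,
\[
e^{\psi(z)}(\omega_z^{-1}\pi)|H_+\Rightarrow\mu_\tau.
\]
By Proposition 4 the same holds for $\pi'$. Weak convergence to a law charging no hyperplane is uniform over half-spaces. As every remote $H$ is some $H_z$ with $z\to\partial O$, the laws $\pi$ and $\pi'$ are wedge-equivalent. $\square$

\section{Complements}

\noindent 1. \textit{Two moments are not enough.} Let $Z$ be a standard Gaussian vector with an independent random sign added to its first coordinate. Each unit projection of $Z$ is a mixture of two normal laws with variance 1 and means in $[-1,1]$. So $\E Y_H^2\to2$, and the first two moments of $(X_H,Y_H)$ tend to those of $\mu_0$. But for $H=\{z_d\ge r\}$ one residual is the standardized first coordinate of $Z$, which has a fixed non-normal law. So $\pi\notin\D(0)$.

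\medskip

\noindent 2. \textit{The exceptional indices.} The obstruction is the one behind the counterexample of Hult and Lindskog [HulL]. Let $\lambda=1/\tau$ be a positive integer. Let $\pi_0$ have density proportional to $|z|^{-d-\lambda}$ on $|z|\ge1$. Its remote scenarios are affine images of $\mu_\tau$, so $\pi_0\in\D(\tau)$. Put
\[
S(\zeta):=\operatorname{Re}(\zeta_1+i\zeta_2)^{\lambda+2},\qquad\mathrm d\pi:=\big(1+\tfrac12S(z/|z|)\big)\dd\pi_0.
\]
By parity, and because $S$ is a spherical harmonic of degree greater than $\lambda$,
\[
\int_{|\zeta|=1}\langle\xi,\zeta\rangle_+^\lambda S(\zeta)\dd\zeta=\tfrac12\int_{|\zeta|=1}\langle\xi,\zeta\rangle^\lambda S(\zeta)\dd\zeta=0.
\]
So $\pi(H)=\pi_0(H)$ for all $H$ missing the unit ball. For $\lambda\ge4$, differentiating $\int\ell_+^3$ shows that the scenarios also share their first three moments.

Yet $\pi\notin\D(\tau)$. For $H=\{z_d\ge r\}$, $r\ge1$, the law of $Z^H/r$ does not depend on $r$. By convergence of types [Bil], it would have to be an affine image of $\mu_\tau$. Then $|z|^2(1+\frac12S(z/|z|))^{-2/(d+\lambda)}$ would be a quadratic polynomial on a half-space, and so, by analyticity and homogeneity, a quadratic form on $\R^d$. In the $(z_1,z_2)$-plane it is invariant under a rotation of order $\lambda+2\ge3$, so it would be radial there, which it is not. Thus Theorem 2 fails at every exceptional $\tau<1/3$, and the second assertion of Theorem 3 fails at every exceptional $\tau$.

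\medskip

\noindent 3. \textit{Explicit form of Theorem 2.} Under $\mu_\tau$, $\E(1+\tau v)^j=1/(1-j\tau)$. Also $u$ is the product of a spherically symmetric vector independent of $v$ with $(1+\tau v)^{1/2}$ (for $\tau\le0$) or $1+\tau v$ (for $\tau>0$). So, with no reference to $\alpha_H$, the criterion reads
\begin{gather*}
\E Y_H^2\to\frac{2(1-\tau)}{1-2\tau},\qquad\E Y_H^3\to\frac{6(1-\tau)^2}{(1-2\tau)(1-3\tau)},\\
\E X_HY_H^2\to0,\qquad\E X_HX_H^{\mathsf T}Y_H\to\frac{1-\tau}{1-\tau-\kappa}\,I,\qquad\E X_H^{\otimes3}\to0.
\end{gather*}

\medskip

\noindent 4. \textit{Local metrics.} The use of the normalizations to define a geometry on $O$ comes from the treatment of flat functions in [BalE, \S11]. Measuring a third derivative in a metric built from the second, as in $(vM)$, is akin to the self-concordance of [NesN].

\bigskip

\begin{center}
\textbf{References}
\end{center}

{\parindent=0pt

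[Bal] G. Balkema, Densities with spherical level sets in the Gauss-exponential domain. Preprint, EPFL Infoscience record 154066.

[BalE] G. Balkema and P. Embrechts, \textsl{High risk scenarios and extremes: a geometric approach}. Zurich Lectures in Advanced Mathematics, European Math. Soc., 2007.

[BaldH1] A. A. Balkema and L. de Haan, On R. von Mises' condition for the domain of attraction of $\exp(-e^{-x})$. \textsl{Ann. Math. Statist.} \textbf{43} (1972), 1352--1354.

[BaldH2] A. A. Balkema and L. de Haan, Residual life time at great age. \textsl{Ann. Probab.} \textbf{2} (1974), 792--804.

[Bar] Ph. Barbe, \textsl{Approximation of integrals over asymptotic sets with applications to probability and statistics}. arXiv:math/0312132.

[BasDM] B. Basrak, R. A. Davis and T. Mikosch, A characterization of multivariate regular variation. \textsl{Ann. Appl. Probab.} \textbf{12} (2002), 908--920.

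[Bil] P. Billingsley, Convergence of types in $k$-space. \textsl{Z. Wahrsch. Verw. Gebiete} \textbf{5} (1966), 175--179.

[BinGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, \textsl{Regular variation}. Cambridge University Press, 1987.

[BinO] N. H. Bingham and A. J. Ostaszewski, Beurling moving averages and approximate homomorphisms. \textsl{Indag. Math.} \textbf{27} (2016), 601--633; arXiv:1407.4093.

[Blo] S. Bloom, A characterization of B-slowly varying functions. \textsl{Proc. Amer. Math. Soc.} \textbf{54} (1976), 243--250.

[BomL] J. Boman and F. Lindskog, Support theorems for the Radon transform and Cram\'er--Wold theorems. \textsl{J. Theoret. Probab.} \textbf{22} (2009), 683--710.

[Fre] D. J. Fresen, Exponential and Gaussian behavior in the tails of multivariate functions. arXiv:1108.5011.

[dH] L. de Haan, \textsl{On regular variation and its application to the weak convergence of sample extremes}. Math. Centre Tracts \textbf{32}, Amsterdam, 1970.

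[HulL] H. Hult and F. Lindskog, On Kesten's counterexample to the Cram\'er--Wold device for regular variation. \textsl{Bernoulli} \textbf{12} (2006), 133--142.

[MeeS] M. M. Meerschaert and H.-P. Scheffler, \textsl{Limit distributions for sums of independent random vectors}. Wiley, 2001.

[NesN] Yu. Nesterov and A. Nemirovskii, \textsl{Interior-point polynomial algorithms in convex programming}. SIAM, 1994.

[NomS] K. Nomizu and T. Sasaki, \textsl{Affine differential geometry}. Cambridge University Press, 1994.

[Pic] J. Pickands, Statistical inference using extreme order statistics. \textsl{Ann. Statist.} \textbf{3} (1975), 119--131.

[RocU] R. T. Rockafellar and S. Uryasev, Optimization of conditional value-at-risk. \textsl{J. Risk} \textbf{2} (2000), 21--41.

[Tuk] J. W. Tukey, Mathematics and the picturing of data. \textsl{Proc. Internat. Congress Math.} (Vancouver, 1974), Vol. 2, 523--531.

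}

\end{document}
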